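\documentclass[twoside,a4paper,reqno,11pt]{amsart}

\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate]{font=\normalfont,itemsep=0.2\baselineskip,label={(\roman*)}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\GL{{\mathrm{GL}}}
\def\GammaL{{\Gamma\mathrm{L}}}
\def\AGammaL{{\mathrm{A}\Gamma\mathrm{L}}}
\def\SL{{\mathrm{SL}}}
\def\Sp{{\mathrm{Sp}}}
\def\SU{{\mathrm{SU}}}
\def\PSU{{\mathrm{PSU}}}
\def\G{{\mathrm{G}}}
\def\bbZ{{\mathbb{Z}}}
\def\bbF{{\mathbb{F}}}
\def\bfZ{{\mathbf{Z}}}
\def\Tr{{\mathrm{Tr}}}
\def\Aut{{\mathrm{Aut}}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\DeclareMathOperator{\Rad}{Rad}
\def\leqs{\leqslant}
\def\geqs{\geqslant}

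\begin{document}

\title[Finite groups with three automorphism orbits]{A short proof of the classification of finite groups with three automorphism orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the classification of finite groups with exactly three automorphism orbits, which is due to Li and Zhu and, independently, to Glasby.
The proof covers all primes and determines the automorphism groups.
It uses the list of transitive linear groups, but not the theorems of Dornhoff and Shult, the earlier classification of the $2$-groups, the representation theory of groups of Lie type, or a computer.
\end{abstract}

\maketitle

\section{Introduction}

A group $N$ is called a \textit{$3$-orbit group} if $\Aut(N)$ has exactly three orbits on the elements of $N$.
Interest in such groups goes back to Higman's work on Suzuki $2$-groups~\cite{Hig}.
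Dornhoff~\cite{Dor} found the finite groups on which a solvable group of automorphisms has three orbits, and Laffey and MacHale~\cite{LM} treated the finite $3$-orbit groups whose order is not a prime power.
The $2$-groups were determined by Bors and Glasby~\cite{BG} and by Li and Zhu~\cite{LZ1}.
In 2024, Li and Zhu~\cite{LZ2} and Glasby~\cite{Gla} settled the remaining case of $p$-groups with $p$ odd.
The purpose of this paper is to give a simpler proof of the whole classification, which we state in the form of~\cite{LZ2}.

\begin{thm}\label{thm:main}
The finite $3$-orbit groups are, up to isomorphism, precisely the groups $N$ in Table~$\ref{tab:main}$, and their automorphism groups are as listed there.
\end{thm}

\begin{table}[ht!]
\centering\small
\caption{The finite $3$-orbit groups ($p\neq r$ are primes and $m,n\geqs1$)}\label{tab:main}
\begin{tabular}{lllll}
\hline
&$N$&$\Aut(N)$&Conditions&Ref\\
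\hline
1&$\bbZ_p^{n(r-1)}{:}\bbZ_r$&$\AGammaL(n,p^{r-1})$&$p$ has order $r-1$ mod $r$&\ref{lem:red}\\
2&$\bbZ_{p^2}^n$&$\GL(n,\bbZ/p^2\bbZ)$&&\ref{lem:red}\\
3&$A_2(n,\theta)$&$2^{n^2}{:}\GammaL(1,2^n)$&$|\theta|>1$ odd&\ref{lem:A2P}\\
4&$\SU(3,2^n)_2$&$2^{2n^2}{:}\GammaL(1,2^{2n})$&&\ref{lem:su}\\
5&$P(\epsilon)$&$2^{18}{:}(\bbZ_7{:}\bbZ_9)$&&\ref{lem:A2P}\\
6&$A_p(n,\theta)$&$p^{n^2}{:}\GammaL(3,p^{n/3})$&$p$ odd, $|\theta|=3$&\ref{lem:Ap}\\
7&$q^{1+2m}_+$&$p^{2mn^2}{:}(\Sp(2m,q){:}\GammaL(1,q))$&$q=p^n$ odd&\ref{lem:quot}\\
8&$q^{1+2m}_+/U$&$p^{2mnn_0}{:}(\Sp(2m,q){:}\GammaL(1,q)_U)$&$q=p^n$ odd, $U$ as below&\ref{lem:quot}\\
\hline
\end{tabular}
\end{table}

We explain the notation.
In row~1, $\bbZ_r$ acts by scalars on an $n$-dimensional space over $\bbF_{p^{r-1}}$.
Row~4 is a Sylow $2$-subgroup of $\SU(3,2^n)$.
For $\bbF_p$-spaces $V,M$ and a biadditive map $c\colon V\times V\to M$, let $N(c)$ be the set $V\times M$ with the product
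\[(x,a)(y,b)=(x+y,\ a+b+c(x,y)).\]
The remaining $p$-groups of class $2$ are obtained as follows.
\begin{enumerate}
\item $A_p(n,\theta)=N(c)$, where $V=M=\bbF_{p^n}$, $\theta\in\Aut(\bbF_{p^n})$ and $c(x,y)=xy^\theta$.
\item $P(\epsilon)=N(c)$, where $V=\bbF_{64}$, $M=\bbF_8$, $\langle\epsilon\rangle=\bbF_{64}^\times$ and $c(x,y)=\Tr_{\bbF_{64}/\bbF_8}(\epsilon xy^2)$.
\item $q^{1+2m}_+=N(\omega/2)$, where $V=\bbF_q^{2m}$, $M=\bbF_q$ and $\omega$ is a non-degenerate alternating form.
\end{enumerate}
A \textit{subfield hyperplane} of $\bbF_q$ is the kernel of a non-zero $K$-linear map $\bbF_q\to K$, where $K$ is a proper subfield.
In row~8, $U$ is an additive subgroup of $\bbF_q$ of index $p^{n_0}>1$ which contains no subfield hyperplane, and whose stabilizer $\GammaL(1,q)_U$ is transitive on the non-zero elements of $\bbF_q/U$.

The proofs in~\cite{Gla,LZ2} divide according to whether $\Aut(N)$ is solvable.
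Both quote Dornhoff's classification for the solvable case, Shult's theorem~\cite{Shu} to exclude exponent $p^2$, and \cite{BG,LZ1} for $p=2$.
They then go through Hering's list of transitive linear groups and study the submodules of an exterior square.
In~\cite{LZ2} this involves Steinberg's tensor product theorem and machine computation.

Of these tools we keep only Hering's list (Theorem~\ref{thm:hering}), so our proof still depends on the classification of finite simple groups.
Apart from that list and Zsigmondy's theorem, only textbook results are used.
For a non-abelian $p$-group, we divide according to the orders of $V=N/\bfZ(N)$ and $M=\bfZ(N)$.
If $|M|<|V|\neq2^6$, then some automorphism is irreducible on $V$ and trivial on $M$, and this one automorphism identifies $N$ without Hering's list.
If $|M|=|V|$, then commutation gives a space of degenerate alternating forms of constant rank.
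Applying a transvection to these forms leads directly to row~6, in the same way for linear and symplectic groups and for all primes.
Subgroups of $\GammaL(1,|V|)$ are handled by Hilbert's Theorem~90 when $p$ is odd, and by one congruence when $p=2$.

Several ingredients have earlier sources.
The use of the squaring map and of congruences between sums of two powers of $2$ comes from~\cite{Hig}; see also~\cite{BG}.
Section~\ref{sec:heis} follows the idea of Lewis and Wilson~\cite{LW}, who recognize quotients of Heisenberg groups, and find the isomorphisms between them, from the adjoints of the commutator map.
Characterizations of $\SU(3,q)_p$ related to Proposition~\ref{prop:small} are given in~\cite{Bei,BCL}.
Smaller borrowings are noted where they occur.

The paper is organized as follows.
Section~\ref{sec:special} reduces the problem to linear algebra, and Section~\ref{sec:heis} treats the case $|M|<|V|\neq2^6$.
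Section~\ref{sec:trans} reduces the other cases to subgroups of $\GammaL(1,|V|)$.
These are dealt with in Section~\ref{sec:gammal}, which ends with the proof of Theorem~\ref{thm:main}.

\section{Reduction to special $p$-groups}\label{sec:special}

All groups are finite.
We write $X^\#$ for the set of non-identity elements of a group $X$.
A non-abelian $p$-group $N$ is \textit{special} if $\bfZ(N)=N'=\Phi(N)$; this subgroup is then elementary abelian.

\subsection{The first two rows}

The following lemma is known, see~\cite{LM}, and we include the short proof.

\begin{lemma}\label{lem:red}
A $3$-orbit group is a special $p$-group or lies in row~$1$ or~$2$ of Table~$\ref{tab:main}$.
The groups in these two rows are $3$-orbit groups with the listed automorphism groups.
\end{lemma}

\begin{proof}
Let $N$ be a $3$-orbit group.
At most two primes divide $|N|$, so $N$ is solvable by Burnside's theorem.
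As $N$ is not elementary abelian, it has a characteristic subgroup $M$ with $1<M<N$.
The orbits are $\{1\}$, $M^\#$ and $N\setminus M$.
Hence $M$ is the only such subgroup, and $M$ and $N/M$ are elementary abelian, say of exponents $p$ and $r$.

Suppose that $r=p$.
If $N$ is non-abelian, then $\bfZ(N)=N'=\Phi(N)=M$.
If $N$ is abelian, then $N^p=\Omega_1(N)=M$, so $N\cong\bbZ_{p^2}^n$.
Conversely, $\GL(n,\bbZ/p^2\bbZ)$ is transitive on the elements of order $p^2$ of $\bbZ_{p^2}^n$, and so on their $p$-th powers.

Suppose that $r\neq p$.
There is no element of order $pr$, so a Sylow $r$-subgroup acts semiregularly on $M^\#$.
Being elementary abelian, it is a group $\langle h\rangle$ of order $r$, which we view inside $\GL(M)$.
The group induced by $\Aut(N)$ on $M$ normalizes $\langle h\rangle$, and is transitive on $M^\#$ and on $\langle h\rangle^\#$.
By the first transitivity, every vector lies in an irreducible $\langle h\rangle$-submodule.
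So $M$ is homogeneous, and $F=\bbF_p[h]\subseteq\End(M)$ is a field.
By the second, $h$ has $r-1$ conjugates under $\Aut(F)$.
Thus $|F|=p^{r-1}$, and $N$ is in row~1.

Conversely, let $N=M{:}\langle h\rangle$ be in row~1.
The conjugates of $\langle h\rangle$ cover $N\setminus M$ and are permuted regularly by $M$.
The stabilizer of $\langle h\rangle$ in $\Aut(N)$ is its normalizer $\GammaL(n,p^{r-1})$ in $\GL(M)$, which is transitive on $M^\#$ and on $\langle h\rangle^\#$.
Both claims about $N$ follow.
\end{proof}

\subsection{Commutators and $p$-th powers}

Let $N$ be a $p$-group with a central subgroup $M$ such that $M$ and $V=N/M$ are elementary abelian.
We write $V$ and $M$ additively, and put $|V|=p^d$.
Commutators and $p$-th powers induce maps
\[\beta\colon V\times V\to M\quad\mbox{and}\quad Q\colon V\to M.\]
The map $\beta$ is biadditive and alternating.
If $p$ is odd then $Q$ is additive, and if $p=2$ then $\beta(x,y)=Q(x+y)+Q(x)+Q(y)$.
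For $N(c)$ we have $\beta(x,y)=c(x,y)-c(y,x)$, while $Q=0$ for odd $p$ and $Q(x)=c(x,x)$ for $p=2$.

Suppose that $\beta\neq0$.
Then $N$ is special with center $M$ if and only if $\beta$ has zero radical and its values span $M$.
This is automatic if $\beta$ is equivariant under a linear action which is transitive on $V^\#$ and on $M^\#$.

From now on $N$ is special and $M=\bfZ(N)$.
We say that $g\in\GL(V)$ \textit{preserves} $\beta$ if there is $g'\in\GL(M)$ with $\beta(gx,gy)=g'\beta(x,y)$ for all $x,y$.
Then $g'$ is unique, and we let $g$ act on $M$ as $g'$.
Define
\[G=\{g\in\GL(V)\mid g\mbox{ preserves $\beta$, and }Q(gx)=gQ(x)\mbox{ for all }x\in V\}.\]
The next lemma is standard.

\begin{lemma}\label{lem:dict}
The following statements hold.
\begin{enumerate}
\item The data $(V,M,\beta,Q)$ determine $N$ up to isomorphism.
\item $\Aut(N)\cong\Hom(V,M).G$.
The extension splits if $N=N(c)$ with $c$ equivariant under $G$, and in particular if $p$ is odd and $Q=0$.
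\item $N$ is a $3$-orbit group if and only if $G$ is transitive on both $V^\#$ and $M^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a basis of $V$ to elements $x_1,\dots,x_d$ of $N$.
Then $N$ is generated by $M$ and the $x_i$.
Take the relations of $M$, the relations making $M$ central, and those giving the values of $[x_i,x_j]$ and $x_i^p$.
They define a group of order at most $|V||M|$, so they present $N$.
They depend on $\beta$, $Q$ and the basis, but not on the lifts.
This proves~(i), and shows that $\Aut(N)$ induces $G$ on $V$ with kernel $\Hom(V,M)$.
This kernel is transitive on each coset $xM\neq M$, which gives~(iii).
If $c$ is equivariant, then the maps $(x,a)\mapsto(gx,ga)$ form a complement.
If $p$ is odd and $Q=0$, then $N\cong N(\beta/2)$ by~(i).
\end{proof}

Zsigmondy's theorem~\cite{Zsi} says that if $k\geqs3$ and $p^k\neq2^6$, then there is a prime modulo which $p$ has order $k$.
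Such a prime is called a \textit{primitive prime divisor} of $p^k-1$, and it does not divide $|\GL(j,p)|$ for $j<k$.
The following observation is taken from~\cite{Gla}.

\begin{lemma}\label{lem:size}
Let $N$ be a special $3$-orbit $p$-group.
Then $|M|\leqs|V|$.
If $p=2$, then $Q$ maps $V^\#$ onto $M^\#$.
\end{lemma}

\begin{proof}
If $p=2$, then $Q\neq0$ since $\beta\neq0$, and both claims follow from transitivity.
Let $p$ be odd.
If $|M|>|V|\geqs p^2$, then a primitive prime divisor of $|M|-1$ divides $|G|$ but not $|\GL(V)|$, a contradiction.
\end{proof}

\section{Irreducible isometries and quotients of $q^{1+2m}_+$}\label{sec:heis}

Write $\bar x=x^q$ for $x\in\bbF_{q^2}$.
For even $q$, the group $\SU(3,q)_2$ consists of the pairs $(x,a)$ of elements of $\bbF_{q^2}$ with $a+\bar a=x\bar x$, multiplied by $(x,a)(y,b)=(x+y,a+b+x\bar y)$.
It is special, with
\begin{equation}\label{eq:su}
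V=\bbF_{q^2},\quad M=\bbF_q,\quad Q(x)=x\bar x,\quad \beta(x,y)=x\bar y+\bar xy.
\end{equation}

\begin{proposition}\label{prop:small}
Let $N$ be a special $3$-orbit $p$-group with $|M|<|V|\neq2^6$.
Then $|V|=q^2$ for a power $q$ of $p$.
If $p=2$ then $N\cong\SU(3,q)_2$, and if $p$ is odd then $N\cong q^{1+2}_+/U$ for some $U<\bbF_q$.
\end{proposition}

\begin{proof}
If $p$ is odd, then $\ker Q$ is a non-zero $G$-invariant subspace, so $Q=0$.

Some $\zeta\in G$ is irreducible on $V$ and trivial on $M$.
Indeed, if $p$ is odd and $d=2$, then $\beta$ is a determinant, and we take $\zeta\in\SL(2,p)$ of order $p+1$.
Otherwise $p^d-1$ has a primitive prime divisor (namely $3$ if $p^d=4$).
This prime divides $|G|$ but not $|\GL(M)|$, and we take $\zeta$ of this order.

Identify $V$ with the field $E=\bbF_p[\zeta]$.
From $\beta(\zeta x,\zeta y)=\beta(x,y)$ we obtain
\[\beta(x,f(\zeta)y)=\beta(f(\zeta^{-1})x,y)\quad\mbox{for every polynomial $f$ over $\bbF_p$.}\]
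Since $\beta$ has zero radical, $f(\zeta)=0$ implies $f(\zeta^{-1})=0$.
So $\zeta\mapsto\zeta^{-1}$ extends to an automorphism of $E$, which has order $2$ as $\zeta\neq\pm1$.
Thus $E=\bbF_{q^2}$, $\bar\zeta=\zeta^{-1}$ and $\beta(x,y)=\beta(x\bar y,1)$.

The additive map $z\mapsto\beta(z,1)$ vanishes on all norms $x\bar x$, that is, on $\bbF_q$.
Choose $\delta\neq0$ with $\bar\delta=-\delta$, taking $\delta=1$ if $p=2$.
The map $z\mapsto(z-\bar z)/\delta$ has kernel $\bbF_q$ and image $\bbF_q$.
Hence
\[\beta=\pi\circ\omega,\quad\mbox{where }\omega(x,y)=(x\bar y-\bar xy)/\delta,\]
for some additive surjection $\pi\colon\bbF_q\to M$.
Here $\omega$ is a non-degenerate alternating form on the $\bbF_q$-plane $E$.
For odd $p$, Lemma~\ref{lem:dict} gives $N\cong q^{1+2}_+/\ker\pi$.

For $p=2$, the map $x\mapsto Q(x)+\pi(x\bar x)$ is additive and $\zeta$-invariant, so it vanishes on $(\zeta-1)E=E$.
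As $Q$ has no zero on $V^\#$, the map $\pi$ is injective, and we arrive at~\eqref{eq:su}.
\end{proof}

We next find the automorphisms of these groups.
For odd $q$, the following lemma is essentially in~\cite{LW}; we give a direct proof.

\begin{lemma}\label{lem:semi}
Let $\omega$ be a non-degenerate alternating form on $V=\bbF_q^{2m}$, where $q=p^n$, and let $U<\bbF_q$ contain no subfield hyperplane.
An additive bijection $g$ of $V$ preserves $\beta=\omega\bmod U$ if and only if $g$ is semilinear and $\omega(gx,gy)=\gamma(\omega(x,y))$ for some $\gamma\in\GammaL(1,q)_U$ and all $x,y$.
These maps form a group $\Sp(2m,q){:}\GammaL(1,q)_U$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $\bbF_q$ to $\bbF_p$, and let $S=\{a\in\bbF_q\mid\Tr(aU)=0\}$.
Composing $\beta$ with the non-zero linear functionals on $\bbF_q/U$ gives the non-degenerate forms $f_a=\Tr(a\omega)$ with $a\in S^\#$.
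Let $K$ be the subfield generated by the ratios $a/b$ with $a,b\in S^\#$.
Then $S\subseteq bK$, so $U$ contains the kernel of $z\mapsto\Tr_{\bbF_q/K}(bz)$.
Therefore $K=\bbF_q$.

Suppose that $g$ preserves $\beta$.
Then $f_a(gx,gy)=f_{a'}(x,y)$ for a permutation $a\mapsto a'$ of $S^\#$.
The scalar $a/b$ is the only additive map $t\colon V\to V$ with $f_b(tx,y)=f_a(x,y)$ for all $x,y$.
Hence $g^{-1}(a/b)g=a'/b'$.
So $g$ normalizes $K=\bbF_q$, and is semilinear with respect to some field automorphism $\sigma$.
The $\bbF_q$-bilinear forms $(a\,\omega(gx,gy))^{\sigma^{-1}}$ and $a'\omega(x,y)$ have the same trace, so they are equal.
Thus $\omega(gx,gy)=\gamma(\omega(x,y))$ with $\gamma\colon z\mapsto cz^\sigma$ for some $c\in\bbF_q^\times$.
A map $g$ of this kind preserves $\beta$ exactly when $\gamma(U)=U$.

The homomorphism $g\mapsto\gamma$ has kernel $\Sp(2m,q)$.
To split it, write $\omega((u,v),(u',v'))=u\cdot v'-u'\cdot v$ on $\bbF_q^m\oplus\bbF_q^m$, and lift $\gamma$ to $(u,v)\mapsto(cu^\sigma,v^\sigma)$.
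\end{proof}

\begin{lemma}\label{lem:quot}
The $3$-orbit groups of the form $q^{1+2m}_+/U$, with $q$ odd and $U<\bbF_q$, are those in rows~$7$ and~$8$ of Table~$\ref{tab:main}$, and they have the listed automorphism groups.
\end{lemma}

\begin{proof}
These quotients are special, with $\beta=\omega\bmod U$ and $Q=0$.
Suppose that $U$ contains the kernel of a non-zero $K$-linear map $\tau\colon\bbF_q\to K$, for a proper subfield $K$.
Then $\tau\circ\omega$ is a non-degenerate alternating form over $K$, and $\beta$ can be identified with $\tau\circ\omega\bmod\tau(U)$.
So, taking $q$ minimal, we may assume that $U$ contains no subfield hyperplane.
For every such $U$, including $U=0$, Lemma~\ref{lem:semi} gives $G=\Sp(2m,q){:}\GammaL(1,q)_U$.
This group is transitive on $V^\#$, and acts on $M$ through $\GammaL(1,q)_U$.
Now apply Lemma~\ref{lem:dict}.
\end{proof}

\begin{lemma}\label{lem:su}
For $q=2^n$, the group $N=\SU(3,q)_2$ is a $3$-orbit group, and $\Aut(N)\cong2^{2n^2}{:}\GammaL(1,q^2)$.
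\end{lemma}

\begin{proof}
The automorphisms $(x,a)\mapsto(tx^\sigma,t\bar ta^\sigma)$, with $t\in\bbF_{q^2}^\times$ and $\sigma\in\Aut(\bbF_{q^2})$, form a group $\GammaL(1,q^2)$.
It is faithful on $V$ and transitive on $V^\#$ and $M^\#$.
It remains to show that it induces every $g\in G$.
By Lemma~\ref{lem:semi} with $U=0$, the map $g$ is $\bbF_q$-semilinear.
After multiplying by an element of $\GammaL(1,q^2)$, we may assume that $g$ is $\bbF_q$-linear and fixes $1$.
Then $g$ acts on $M$ as a scalar fixing $Q(1)=1$.
So $gx$ has the same norm $Q(x)$ and the same trace $\beta(x,1)$ as $x$, whence $gx\in\{x,\bar x\}$.
Applying this to one $x\notin\bbF_q$ shows that $g$ is the identity or the map $y\mapsto\bar y$.
\end{proof}

\section{Transitive linear groups and forms of constant rank}\label{sec:trans}

We use the classification of transitive linear groups, due to Huppert and Hering~\cite{Her}, in the following coarse form; see~\cite[Appendix~1]{Lie}.

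\begin{theorem}\label{thm:hering}
Let $V=\bbF_p^d$, and let $G\leqs\GL(V)$ be transitive on $V^\#$.
Then, up to conjugacy, one of the following statements holds.
\begin{enumerate}[label={(\alph*)}]
\item $G\leqs\GammaL(1,p^d)$.
\item $V=\bbF_q^k$ with $k\geqs2$, and $L\unlhd G\leqs\GammaL(k,q)$, where $L=\SL(k,q)$ or $\Sp(k,q)$.
\item $p=2$, and $V=\bbF_q^6$ is the natural module of a normal subgroup $L=\G_2(q)'$ of $G$.
\item $d=2$ or $4$.
\item $p^d=3^6$ and $G\cong\SL(2,13)$.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, the subgroup $L$ is transitive on $V^\#$.
\end{theorem}

\subsection{$|M|=|V|$}

Let $N$ be a special $3$-orbit $p$-group with $|M|=|V|$.
Since $\beta(x,x)=0$, we have
\begin{equation}\label{eq:proper}
\beta(x,V)\neq M\quad\mbox{for all }x\in V.
\end{equation}
Let $W=\{\lambda\circ\beta\mid\lambda\in M^*\}$, where $M^*$ is the dual of $M$.
This is a space of alternating $\bbF_p$-forms on $V$, and $G$ acts on it by $f^g(x,y)=f(gx,gy)$.
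Each element of $G$ fixes as many vectors in $W\cong M^*$ as in $M$.
By the orbit-counting lemma, $G$ is transitive on $W^\#$.

\begin{lemma}\label{lem:rad}
Suppose that $V=\bbF_q^k$ and $G\leqs\GammaL(k,q)$, where $k\geqs2$ and possibly $q=p$.
Then the following statements hold for $f\in W^\#$.
\begin{enumerate}
\item The radical $\Rad f$ is non-zero.
\item $\Rad f$ contains no $\bbF_q$-hyperplane.
\item If $\Rad f$ is an $\bbF_q$-subspace of codimension $2$, then $k\leqs3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The radicals of the forms in $W^\#$ are the images of $\Rad f$ under $G$.
One of them is non-zero by~\eqref{eq:proper}, which gives~(i).

No two of these radicals span $V$.
For if $\Rad f_1+\Rad f_2=V$, then $V$ maps onto $V/\Rad f_1\oplus V/\Rad f_2$, and so the rank of $f_1+f_2$ is the sum of the ranks of $f_1$ and $f_2$.
This is impossible, as all forms in $W^\#$ have the same rank.
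Since $G$ fixes no hyperplane, (ii) follows.

In~(iii), any two radicals therefore lie in a common hyperplane.
So the radicals are pairwise intersecting lines of the dual projective space, and such lines are concurrent or coplanar.
That is, the sum of all the radicals is a proper subspace, or their intersection has codimension at most $3$.
As $G$ is irreducible, the sum is $V$ and the intersection is $0$.
Hence $k\leqs3$.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $N$ be a special $3$-orbit $p$-group with $|M|=|V|$.
Then either $G$ is conjugate to a subgroup of $\GammaL(1,p^d)$, or $p$ is odd, $G=\GammaL(3,q)$ and
\begin{equation}\label{eq:wedge}
V=\bbF_q^3,\quad M=\Lambda^2_{\bbF_q}(V),\quad\beta(x,y)=x\wedge y,\quad Q=0.
\end{equation}
\end{proposition}

\begin{proof}
We go through cases (b)--(e) of Theorem~\ref{thm:hering}.

\textbf{Case~(b).}
Let $1+\nu\in L$ be a transvection, and let $\bbF_qa$ be the image of $\nu$.
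Then $t_c=1+c\nu$ lies in $L$ for every $c\in\bbF_q$.
For $f\in W$, the form $f^{t_{c+1}}-f^{t_c}-f^{t_1}+f$ lies in $W$ and equals
\[(x,y)\mapsto f(c\nu x,\nu y)+f(\nu x,c\nu y).\]
Its radical contains the hyperplane $\ker\nu$, so it is zero by Lemma~\ref{lem:rad}\,(ii).
Taking $\nu x=a$ and $\nu y=ca$ gives $f(a,c^2a)=0$.
The squares span $\bbF_q$ additively, and $L$ is transitive on $V^\#$.
Hence $\beta(x,cx)=0$ for all $x\in V$ and $c\in\bbF_q$.
Replacing $x$ by $x+y$ yields $\beta(cx,y)=\beta(x,cy)$.
So $\beta$ factors through an additive surjection
\[\Lambda^2_{\bbF_q}(V)\to M.\]
In particular, each form in $W$ is the trace of an alternating $\bbF_q$-form, which has the same radical and the same totally isotropic $\bbF_q$-subspaces.

Let $f\in W^\#$.
As $0\neq\Rad f\neq V$, the group $L$ does not fix $f$.
Since $L$ is generated by transvections, $f^t-f\neq0$ for some transvection $t\in L$.
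The hyperplane fixed pointwise by $t$ is totally isotropic for $f^t-f$, so the radical of this form has codimension $2$ over $\bbF_q$.
Thus $k\leqs3$ by Lemma~\ref{lem:rad}\,(iii).
Now $q^k=|M|\leqs q^{k(k-1)/2}$ forces $k=3$, $M=\Lambda^2_{\bbF_q}(V)$ and $L=\SL(3,q)$.

To find $Q$, we use an argument given for $p=2$ in~\cite{BG,LZ1}.
As an $L$-module, $M$ is the dual of $V$.
For $v\in V^\#$, the stabilizer $L_v$ fixes the functional $Q(v)$ and is transitive on $V\setminus\bbF_qv$.
So $Q(v)$ is constant on this set, and hence is zero.
Thus $Q=0$, and $p$ is odd by Lemma~\ref{lem:size}.
We have reached~\eqref{eq:wedge}, and $G=\GammaL(3,q)$ because every semilinear bijection preserves $\beta$.

\textbf{Case~(c).}
The simple group $L$ contains $\G_2(2)'\cong\PSU(3,3)$, acting on $V=\bbF_2^6\otimes\bbF_q$.
A Sylow $3$-subgroup of $\PSU(3,3)$ is non-abelian of order $27$, and its faithful irreducible $\bbF_2$-modules have dimension $6$.
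So a generator $g$ of its center fixes no vector in $V^\#$.
By Lemma~\ref{lem:size}, $Q$ is an equivariant bijection, so $g$ fixes no vector in $M^\#$ either.
Hence $1+g+g^2=0$ on both $V$ and $M$, and
\[\beta(x,gx)=Q(g^2x)+Q(x)+Q(gx)=(1+g+g^2)Q(x)=0.\]
Replacing $x$ by $x+y$ yields $\beta(gx,y)=\beta(x,gy)$, and so $\beta(gx,V)=\beta(x,V)$ for all $x$.
The same holds for the conjugates of $g$, which generate the transitive group $L$.
Thus $\beta(x,V)$ is the same for all $x\in V^\#$, and therefore equals $M$.
This contradicts~\eqref{eq:proper}.

\textbf{Case~(d).}
Apply Lemma~\ref{lem:rad} with $q=p$.
A form in $W^\#$ has positive even rank less than $d$.
So $d=4$ and the rank is $2$, contrary to Lemma~\ref{lem:rad}\,(iii).

\textbf{Case~(e).}
As in~\cite{Gla}, we note that the central involution of $G$ is $-1$, which acts trivially on $M$.
But $|M^\#|=728$ does not divide $|G|/2=1092$.
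\end{proof}

\begin{lemma}\label{lem:Ap}
Let $N=A_p(n,\theta)$ with $p$ odd and $|\theta|=3$, and let $q=p^{n/3}$.
Then $N$ is the group given by~\eqref{eq:wedge}.
It is a $3$-orbit group, and $\Aut(N)\cong p^{n^2}{:}\GammaL(3,q)$.
\end{lemma}

\begin{proof}
Here $Q=0$, and $\beta(x,y)=xy^\theta-x^\theta y$ is $\bbF_q$-bilinear and vanishes only when $x,y$ are dependent over $\bbF_q$.
Since $\dim_{\bbF_q}V=3$, every element of $\Lambda^2_{\bbF_q}(V)$ has the form $x\wedge y$.
So the induced map $\Lambda^2_{\bbF_q}(V)\to M$ is injective, hence bijective, and~\eqref{eq:wedge} holds.
Thus $G$ contains $\GammaL(3,q)$, which is non-solvable and transitive on $V^\#$ and $M^\#$.
The rest follows from Proposition~\ref{prop:equal} and Lemma~\ref{lem:dict}.
\end{proof}

\subsection{$|M|<|V|=2^6$}

This is the case left open by Zsigmondy's theorem.

\begin{lemma}\label{lem:64}
Let $N$ be a special $3$-orbit $2$-group with $|M|<|V|=2^6$.
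Then $|M|=8$, and $G$ is conjugate to a subgroup of $\GammaL(1,64)$.
\end{lemma}

\begin{proof}
The fibers of $Q\colon V^\#\to M^\#$ have equal size, so $|M|-1$ divides $63$.
The quadratic map $Q$ has no non-trivial zero, so $2\dim M\geqs6$ by the Chevalley--Warning theorem.
Hence $|M|=8$.
In cases (b) and (c) of Theorem~\ref{thm:hering}, $L$ is one of $\SL(2,8)$, $\SL(3,4)$, $\SL(6,2)$, $\Sp(6,2)$ and $\G_2(2)'$.
Every non-trivial quotient of these groups is larger than $\GL(3,2)$.
So $L$ would be trivial on $M$, and $Q$ would be constant on $V^\#$, which is false.
\end{proof}

\section{Subgroups of $\GammaL(1,p^d)$}\label{sec:gammal}

We begin with the congruence needed for $p=2$.

\begin{lemma}\label{lem:cong}
Let $e$ divide both $d$ and $2^d-1$.
Let $k,\ell$ be distinct residues modulo $2^d-1$, each of the form $2^i+2^j$, where $i=j$ is allowed.
If $k\equiv\ell\pmod{(2^d-1)/e}$, then $d=6$, $e=3$ and $\{k,\ell\}=\{3\cdot2^i,24\cdot2^i\}$ for some $i$.
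\end{lemma}

\begin{proof}
Let $u=\lceil d/4\rceil$.
The four exponents, viewed in the cycle $\bbZ/d\bbZ$, leave a gap of length at least $u$.
After multiplying $k$ and $\ell$ by a power of $2$, we may assume that all four lie in $[0,d-u]$.
Then
\[0<|k-\ell|\leqs2^{d-u+1}-2<(2^d-1)/2^{u-1},\]
and so $2^{u-1}<e\leqs d\leqs4u$.
This gives $d\leqs20$.
In this range $\gcd(d,2^d-1)>1$ only for $d=6,12,18,20$, where it equals $3,3,9,5$, while $2^{u-1}=2,4,16,16$.
Hence $d=6$ and $e=3$.
The residues in question, and their reductions modulo $21$, are as follows.
\[\begin{array}{l|l}
\mbox{modulo }63&\mbox{modulo }21\\ \hline
1,2,4,8,16,32&1,2,4,8,16,11\\
3,6,12,24,48,33&3,6,12,3,6,12\\
5,10,20,40,17,34&5,10,20,19,17,13\\
9,18,36&9,18,15
\end{array}\]
The only repetitions are those stated.
\end{proof}

\begin{proposition}\label{prop:gammal}
Let $N$ be a special $3$-orbit $p$-group with $G\leqs\GammaL(1,p^d)$.
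Suppose that $|M|=|V|$ or $(|V|,|M|)=(64,8)$.
Then $p=2$, and $N$ is isomorphic to $A_2(d,\theta)$ with $|\theta|>1$ odd, to $\SU(3,8)_2$, or to $P(\epsilon)$.
\end{proposition}

\begin{proof}
Identify $V$ with $E=\bbF_{p^d}$.
The group $X=\langle G,-1\rangle\leqs\GammaL(1,p^d)$ preserves $\beta$, so it acts on $M$, and $-1$ acts trivially there.
Let $T=X\cap E^\times$, a normal subgroup of $X$ of index dividing $d$.
On each of $V^\#$ and $M^\#$, the $T$-orbits have equal length and their number divides $d$.
In particular, $e=|E^\times:T|$ divides $d$.

\textbf{Step 1}: we identify $M$ with a subfield of $E$.
If $(|V|,|M|)=(64,8)$, then $T$ is transitive on $M^\#$, as $\gcd(6,7)=1$.
If $|M|=|V|$, then the $T$-orbits on $M^\#$ have length at least $(p^d-1)/d>p^{d/2}-1$, so every non-zero $T$-submodule has dimension greater than $d/2$.
By Maschke's theorem, $M$ is an irreducible $T$-module in both cases.
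Hence $M$ is a field $\bbF_p(\eta)$ on which a generator of $T$ acts as $\eta$.
As $\eta^{|T|}=1$, we may take $\eta\in T$.
So there is an integer $s$ such that each $t\in T$ acts on $M$ as multiplication by $t^s$, and these elements $t^s$ span $M\subseteq E$.

\textbf{Step 2}: we show that $p=2$.
Suppose that $p$ is odd, so that $M=E$.
The stabilizer $X_1$ of $1\in V$ is generated by a field automorphism $\sigma$.
Since $\sigma t\sigma^{-1}=t^\sigma$ for $t\in T$, Step~1 shows that $\sigma$ acts on $M$ as $z\mapsto bz^\sigma$ for some $b\in E^\times$.
The $|\sigma|$-th power of this map is trivial, so $b$ has norm $1$ over the fixed field of $\sigma$.
By Hilbert's Theorem~90, $b=w/w^\sigma$ for some $w\in M^\#$, and then $X_1\leqs X_w$.
Both subgroups have index $p^d-1$ in $X$, so they are equal.
But $-1$ lies in $X_w$ and not in $X_1$, a contradiction.

\textbf{Step 3}: we determine $Q$.
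Expanding $Q$ in a basis shows that $Q(x)=c(x,x)$ for a biadditive map $c\colon E\times E\to E$.
Every such $c$ is an $E$-linear combination of the maps $x^{2^i}y^{2^j}$.
So $Q(x)=\sum_ka_kx^k$ on $E^\times$, where $k$ runs over the residues $2^i+2^j$ modulo $2^d-1$.
We have $Q(tx)=t^sQ(x)$ for $t\in T$, and distinct characters of $E^\times$ are linearly independent.
Therefore $k\equiv s\pmod{|T|}$ whenever $a_k\neq0$.
By Lemma~\ref{lem:cong}, after applying a field automorphism to $M$, either
\begin{enumerate}
\item $Q(x)=axx^\theta$ for some $\theta\in\Aut(E)$, or
\item $d=6$, $|T|=21$, $s\equiv3\pmod{21}$ and $Q(x)=ax^3+bx^{24}$.
\end{enumerate}

In case~(i), $a=Q(1)\in M^\#$, so we may rescale $M$ to get $a=1$.
Also $\theta\neq1$, as $\beta\neq0$.
Suppose that $|M|=|V|$, so that $Q$ is bijective.
If $|\theta|$ were even, then $Q$ would restrict on the fixed field of $\theta^2$ to the norm of a quadratic extension, which is not injective.
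So $|\theta|$ is odd and $N\cong A_2(d,\theta)$.
If $(|V|,|M|)=(64,8)$ and $x^\theta=x^{2^j}$ with $0<j<6$, then $\gcd(1+2^j,63)=9$.
So $j=3$, and $N\cong\SU(3,8)_2$ by~\eqref{eq:su}.

In case~(ii), $M=\bbF_8$ by Step~1.
Then $Q(x)^8=Q(x)$ gives $b=a^8$, and so $Q(x)=\Tr_{\bbF_{64}/\bbF_8}(ax^3)$.
Since $1$ has trace $0$ and $Q$ has no zero on $V^\#$, the element $a$ is not a cube.
Rescaling $V$ multiplies $a$ by an arbitrary non-zero cube, and applying $x\mapsto x^2$ to both $V$ and $M$ replaces $a$ by $a^2$.
So we may take $a=\epsilon$, and $N\cong P(\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:A2P}
The groups in rows~$3$ and~$5$ of Table~$\ref{tab:main}$ are $3$-orbit groups with the listed automorphism groups.
\end{lemma}

\begin{proof}
Let $N=A_2(n,\theta)$ with $|\theta|>1$ odd.
Then $\beta(x,1)=x+x^\theta$, so $\beta\neq0$.
If $xx^\theta=1$, then $x$ is fixed by $\theta^2$, hence by $\theta$, and so $x=1$.
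Thus $t\mapsto tt^\theta$ permutes $\bbF_{2^n}^\times$.
The automorphisms $(x,a)\mapsto(tx^\sigma,tt^\theta a^\sigma)$ therefore form a group $\GammaL(1,2^n)$ which is faithful on $V$ and transitive on $V^\#$ and $M^\#$.
So $N$ is a special $3$-orbit group.
By Proposition~\ref{prop:equal}, these automorphisms induce all of $G$, and they form a complement to $\Hom(V,M)$.

Let $N=P(\epsilon)$, and write $\Tr$ for the trace from $E=\bbF_{64}$ to $\bbF_8$, which has kernel $\bbF_8$.
Then $Q(x)=\Tr(\epsilon x^3)$.
Also $\beta(x,1)=\Tr(\epsilon(x+x^2))$ is not identically zero, since $x+x^2$ takes $32$ values.
Let $T\cong\bbZ_{21}$ be the group of cubes in $E^\times$, and define $h\colon x\mapsto\epsilon x^4$.
Then
\[Q(tx)=t^3Q(x)\mbox{ for $t\in T$,}\quad Q(hx)=Q(x)^4,\quad h^3=\epsilon^{21}\in T.\]
The group $T$ is transitive on $M^\#$, and $h$ permutes the three cosets of $T$ in $E^\times$ cyclically.
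So $H=T\langle h\rangle\cong\bbZ_7{:}\bbZ_9$ is regular on $V^\#$, and $N$ is a special $3$-orbit group with $H\leqs G$.

By Lemma~\ref{lem:64}, $G$ lies in a conjugate of $\GammaL(1,64)$.
The corresponding conjugate of $E^\times$ is normal of index $6$ in that group.
It thus contains $h^6$ and all elements of order $7$, and so it contains $T$.
As $T$ spans $E$, this conjugate is $E^\times$ itself, and hence $G\leqs\GammaL(1,64)$.
An element $g$ of the stabilizer $G_1$ is then a field automorphism $x\mapsto x^{2^j}$.
The identity $\Tr(\epsilon z^{2^j})=g\,\Tr(\epsilon z)$ holds for all cubes $z$, and by additivity for all $z\in E$.
Taking $z=\epsilon^{-1}$ gives $\epsilon^{1-2^j}\in\bbF_8$.
So $9$ divides $2^j-1$, and $g=1$.
Thus $G=H$, and the extension $2^{18}.H$ splits by the Schur--Zassenhaus theorem.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
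By Lemmas~\ref{lem:red}, \ref{lem:quot}, \ref{lem:su}, \ref{lem:Ap} and~\ref{lem:A2P}, each group in Table~\ref{tab:main} is a $3$-orbit group with the listed automorphism group.

Conversely, let $N$ be a $3$-orbit group which is not in row~1 or~2.
By Lemmas~\ref{lem:red} and~\ref{lem:size}, $N$ is a special $p$-group with $|M|\leqs|V|$.
If $|M|<|V|\neq2^6$, then $N$ is in row~4, 7 or~8 by Proposition~\ref{prop:small} and Lemma~\ref{lem:quot}.
Otherwise, Proposition~\ref{prop:equal} and Lemma~\ref{lem:64} show that either~\eqref{eq:wedge} holds with $p$ odd, or Proposition~\ref{prop:gammal} applies.
In the first case $N$ is in row~6 by Lemma~\ref{lem:Ap}, and in the second it is in row~3, 4 or~5.
\end{proof}

\end{document}
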